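\documentclass[oneside,10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Lip}{Lip}
\providecommand{\abs}[1]{\left\lvert #1\right\rvert}
\providecommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{On the self-similarity of the entropy\\ of Japanese continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the small scale structure of the entropy $h(\alpha)$ of Nakada's $\alpha$-continued fraction maps. Near each bifurcation parameter, at all scales and with a uniform error term, the graph of $h$ reproduces a single profile, defined by a functional equation. As $\alpha\to0$ these profiles converge to a universal one, a Brjuno function built from Dedekind's $\eta$. The same function is the second order coefficient in the expansion of $1/h$ at the origin. Finally, we measure the failure of monotonicity. The rescaled derivative of $h$ has an explicit limit law, so that $h$ decreases on a fixed positive proportion of the small parameters, while its largest decrease on $(0,\varepsilon]$ has the exact order $\varepsilon^4/\log(1/\varepsilon)$.
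\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,1]$. The \emph{Japanese continued fraction map} of parameter $\alpha$ acts on $[\alpha-1,\alpha]$ by
\[
T_\alpha(x)=\abs{\frac1x}-\left\lfloor\abs{\frac1x}+1-\alpha\right\rfloor,\qquad T_\alpha(0)=0 .
\]
The family is due to Nakada \cite{Nak}, and $T_1$ is the Gauss map $G(x)=\{1/x\}$. Each $T_\alpha$ preserves an ergodic probability measure $\mu_\alpha$ equivalent to Lebesgue measure, with entropy
\begin{equation}\label{rohlin}
h(\alpha)=\int\log\abs{T_\alpha'}\,d\mu_\alpha
\end{equation}
(see \cite{LM}, \cite{KSS}). It is convenient to work with
\[
A(\alpha)=\frac{\pi^2}{6\,h(\alpha)},
\]
which Kraaikamp, Schmidt and Steiner \cite{KSS} identified with the measure of the planar natural extension. If $g=\frac{\sqrt5-1}2$, then $A(\alpha)=\log(1+\alpha)$ on $[g,1]$ and $A(\alpha)=\log(1+g)$ on $[g^2,g]$, by \cite{Nak}, \cite{MCM}, \cite{KSS}.\medskip

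Below $g^2$ the picture is much richer. The computations of Luzzi and Marmi \cite{LM}, continued in \cite{CMPT}, indicated infinitely many phase transitions, a non-monotone approach to $0$, and a self-similar graph. A good deal has been proved since. The function $h$ is continuous \cite{KSS}, and locally H\"older of any exponent below $\frac12$ \cite{Ti}. Nakada and Natsui \cite{NN} obtained the leading behaviour $h(\alpha)\sim\pi^2/(3\log\frac1\alpha)$, and found intervals of increase, of decrease and of constancy accumulating at $0$. The entropy is locally monotone outside the \emph{bifurcation set}
\[
\EE=\{\alpha\;:\;G^j\alpha\ge\alpha\text{ for all }j\ge1\},
\]
which has measure zero \cite{CT1}, \cite{KSS}, \cite{BCIT}. The closest result to ours is that of Carminati and Tiozzo \cite{CT2}. They constructed tuning operators which send $\EE$ onto small copies of itself and transport the type of monotonicity of $h$, and they classified the plateaux.

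That theorem describes the pattern of the \emph{signs} of $h'$. It does not say whether the magnifications of the graph converge, or to what. These are the questions we answer here. The answer is most explicit near the origin. Let
\begin{equation}\label{sine}
\BB(x)=\frac6{\pi^2}\sum_{k\ge1}\frac1{k^2}\log\frac1{\abs{2\sin\pi kx}}\in(-\infty,+\infty].
\end{equation}
We shall prove that for $\alpha\in\EE$, $\alpha>0$,
\begin{equation}\label{headline}
\frac{\pi^2}{3h(\alpha)}=\log\frac1\alpha-1+\frac72\alpha-\frac{15}4\alpha^2+\frac{\alpha^2}{1+\alpha}\,\BB\!\left(\frac1\alpha\right)+O(\alpha^3),
\end{equation}
and that the same holds off $\EE$ after an explicit truncation of $\BB$. The function $\BB$ has a logarithmic peak at every rational, and it is finite exactly when the denominators of the convergents of $x$ satisfy $\sum q_k^{-2}\log q_{k+1}<\infty$. Japanese continued fractions have long served as a tool in the study of Brjuno functions \cite{MMY}, \cite{MCM}. Formula (\ref{headline}) shows that their entropy is itself governed by one.\medskip

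The paper is organized as follows.\\
In \S\,\ref{selfsim} we attach a profile to each parameter, and prove that it describes the graph of $h$ at every scale, with an absolute constant in the error term (Theorem \ref{main}). At the strictly preperiodic points of $\EE$ this gives an analogue of Tan Lei's similarity theorem \cite{TL}.\\
In \S\,\ref{zero} we show that the profiles converge to $\BB$, up to a polynomial, and we prove (\ref{headline}) (Theorem \ref{brjuno}).\\
In \S\,\ref{mono} we find the limit law of $h'$ near $0$ and the size of the largest decrease of $h$ (Theorems \ref{law} and \ref{drop}).\\
Two estimates of a standard kind are proved in the Appendix. Implied constants are absolute unless we say otherwise.

\section{Self-similarity of the entropy}\label{selfsim}

Let $a(y)=\lfloor1/y\rfloor$. For almost every $y\in(0,1)$ there is a first time $\tau=\tau_\alpha(y)\ge0$ with $G^\tau y<\alpha$, and we set
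\[
S_\alpha(y)=\sum_{k=0}^{\tau-1}(-1)^ka(G^ky)+(-1)^\tau .
\]
Equivalently, $S_\alpha$ is the solution of
\begin{equation}\label{funct}
S_\alpha(y)+S_\alpha(Gy)=a(y)\quad(y\ge\alpha),\qquad S_\alpha(y)=1\quad(y<\alpha).
\end{equation}
We will see that $S_\alpha$ is integrable. Its primitive is the \emph{profile} of the parameter $\alpha$.

For a word $w=(a_1,\ldots,a_n)$ of positive integers, $n\ge1$, let $V_w(y)=[0;a_1,\ldots,a_n+y]$, and let $I_w=V_w((0,1))$ be its cylinder. If $q_{n-1},q_n$ are the last two denominators of $[0;a_1,\ldots,a_n]$, put
\begin{gather*}
q_w=q_n,\qquad r_w=q_{n-1}/q_n,\qquad \Sigma_w=a_1+\cdots+a_n,\\
\alt(w)=a_1-a_2+\cdots\pm a_n,\qquad k_w=(-1)^n(\alt(w)-1),\\
\Lambda_w=\{\alpha\in I_w\;:\;G^j\alpha>\alpha\text{ for }1\le j<n\}.
\end{gather*}
The set $\Lambda_w$ is an interval (see \S\,\ref{notations}), and it contains all but finitely many points of $\EE\cap I_w$.

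\begin{theorem}\label{main}
There is a function $\kappa$ on $(0,1)$, bounded between two positive constants and satisfying $\kappa(\gamma)=\frac12+O(\gamma)$, with the following property. For every word $w$, every $\gamma\in\Lambda_w$, and any two parameters $\alpha_1=V_w(y_1)$, $\alpha_2=V_w(y_2)$ in $\Lambda_w$,
\[
q_w^2\big(A(\alpha_1)-A(\alpha_2)\big)=\kappa(\gamma)\int_{y_1}^{y_2}\frac{S_\gamma(y)+k_w}{(1+r_wy)^2}\,dy+O\!\left(\frac{\Sigma_w}{q_w^2}\right).
\]
\end{theorem}

The cylinder has length comparable to $q_w^{-2}$, and the error term is $O(1/q_w)$. The integer $k_w$ contributes only an affine function of the parameter. Thus, when $w$ runs through the initial segments of a bifurcation parameter $\gamma$, the slope of the magnified graph is always the same function $S_\gamma$, up to an additive constant and a M\"obius change of coordinate. If $\gamma$ is eventually periodic, the changes of coordinate converge.

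\begin{corollary}\label{quadratic}
Let $\gamma\in(0,1)$ be a quadratic irrational with $G^j\gamma>\gamma$ for all $j\ge1$. There exist $\lambda>1$ and $c\in\mathbb R$ such that the limit
\[
Z(u)=\lim_{i\to\infty}\Big(\lambda^i\big(h(\gamma+\lambda^{-i}u)-h(\gamma)\big)-c\,i\,u\Big)
\]
exists uniformly on compact subsets of $\mathbb R$, and $Z(\lambda u)=\lambda(Z(u)-cu)$. One has $c=0$ exactly when a period of even length of $\gamma$ has alternating sum zero, as happens for $\gamma=g^2$.
\end{corollary}

The strategy is to replace the family $T_\alpha$ by the single map $G$ with a moving hole $(0,\alpha)$. The entropy is then expressed through a resolvent of the transfer operator with hole, and the resolvent identity gives an exact formula for its increments (Proposition \ref{formula}). On $\Lambda_w$ the orbits avoid the hole for $n$ steps, and this allows us to rescale the formula.

\subsection{Notations}\label{notations}

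\subsubsection{Cylinders}
For a word of length $n$ we have
\[
V_w'(y)=\frac{(-1)^n}{q_w^2(1+r_wy)^2},\qquad \frac1{2q_w^2}\le\abs{I_w}\le\frac1{q_w^2}\le2^{1-n},\qquad\Sigma_w\le q_w,
\]
the last inequality by induction on $n$. Let $\alpha\in I_w$ and $z=G^j\alpha$, so that $\alpha=V_{(a_1,\ldots,a_j)}(z)$. The function $z-V_{(a_1,\ldots,a_j)}(z)$ is increasing, so each condition $G^j\alpha>\alpha$ defines a subinterval of $I_w$. Hence $\Lambda_w$ is an interval.

We write $\beta_{k-1}(x)=x\cdot Gx\cdots G^{k-1}x$, with $\beta_{-1}=1$. Then $\beta_{k-1}^2=1/\abs{(G^k)'}\le2^{1-k}$.

\subsubsection{The Perron--Frobenius operator with a hole}
Let $BV$ be the space of functions of bounded variation on $(0,1)$, modulo null sets, with norm $\norm f=\sup\abs f+\Var f$. The same norm on a subinterval $H$ is written $\norm f_H$, and $\pair f{f_1}=\int_0^1ff_1\,dx$. Define
\[
Pf(y)=\sum_{n\ge1}\frac1{(n+y)^2}f\!\left(\frac1{n+y}\right),\qquad P_\alpha f=P(\chi_{[\alpha,1)}f),\qquad\rho(x)=\frac1{1+x},
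\]
so that $P\rho=\rho$.

\begin{lemma}\label{resolvent}
For every $\alpha\in[0,1]$ the operator $R_\alpha=(I+P_\alpha)^{-1}$ exists on $BV$, and $\sup_\alpha\norm{R_\alpha}<\infty$. If $\alpha>0$, the spectral radius of $P_\alpha$ is less than $1$.
\end{lemma}

The proof is in Appendix \ref{appLY}. We write $R=R_0$ and $\psi_\alpha=R_\alpha\rho$. A telescoping sum gives
\begin{equation}\label{telescope}
P(\chi_{(0,\alpha)}\rho)(y)=\frac1{t+\{y-t\}},\qquad t=\frac1\alpha .
\end{equation}
The terms of the alternating series $\psi_\alpha=\sum(-1)^kP_\alpha^k\rho$ decrease, so
\begin{equation}\label{positive}
\frac\alpha{1+\alpha}\le\rho-P_\alpha\rho\le\psi_\alpha\le\rho .
\end{equation}
Let $c_\alpha=1$ on $(0,\alpha)$ and $c_\alpha=a$ on $[\alpha,1)$. Then $S_\alpha=\sum_k(-1)^k\chi_{\{\tau_\alpha\ge k\}}\,c_\alpha\circ G^k$. By duality and Lemma \ref{resolvent} this series converges in $L^1$, and for $F\in BV$
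\begin{equation}\label{dual}
\pair{S_\alpha}F=\pair{c_\alpha}{R_\alpha F},\qquad\abs{\pair{S_\alpha}F}\ll\log(2/\alpha)\,\norm F .
\end{equation}

\subsubsection{Derivatives}
For $u\in BV$ let $Du$ be its derivative, a finite measure on $(0,1)$. Given such a measure $\nu$, let $\KK\nu$ be the image of $x^2\nu$ under $G$, restricted to $(0,1)$. Differentiating each branch, we find
\begin{equation}\label{derivative}
D(Pu)=-\KK\,Du+b\,dy,\qquad\sup\abs b\ll\sup\abs u .
\end{equation}
We have $\KK^k\delta_x=\beta_{k-1}(x)^2\delta_{G^kx}$, to be read as $0$ if $G^kx=0$. The norm of $\KK^k$ on finite measures is $O(2^{-k})$. The same is true on bounded densities, because $\sum_v\abs{V_v'}^2\ll2^{-k}$, the sum being over the words of length $k$.

\subsubsection{Small holes}
Clearly $R\rho=\rho/2$. Another telescoping sum shows that
\[
R1(y)=1-\frac1{(1+y)^2}
\]
(this is, after a shift, an elementary solution of the three-term equation of \cite{LZ}). Therefore $\pair a{R1}=\sum_n\int_0^{1/n}R1=\sum_n\left(\frac1n-\frac1{n+1}\right)=1$. Since $(a-1)R1=2+O(y)$, we get
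\begin{equation}\label{cR1}
\pair{c_\alpha}{R1}=1-2\alpha+O(\alpha^2).
\end{equation}

\begin{lemma}\label{hole}
Let $H=(0,\alpha)$ and $Qu=RP(\chi_Hu)$. Then $R_\alpha=R+QR_\alpha$, and
\[
\norm{Qu}_H\ll\alpha^2\norm u_H,\qquad\abs{\pair{c_\alpha}{Qu}}\ll\alpha\norm u_H .
\]
In particular
\begin{equation}\label{smallhole}
\norm{\psi_\alpha-\rho/2}_H\ll\alpha^2,\qquad\pair{S_\alpha}F=\pair{c_\alpha}{RF}+O(\alpha\norm F).
\end{equation}
\end{lemma}

\begin{proof}
The identity follows from $(I+P)R_\alpha F=F+P(\chi_HR_\alpha F)$. The function $P(\chi_Hu)$ has mean $\int_Hu$, and its variation is at most $\Var(x^2\chi_Hu)\ll\alpha^2\norm u_H$. So $Qu=(\int_Hu)R1+O(\alpha^2\norm u_H)$ in $BV$. The two estimates now follow from $\norm{R1}_H\ll\alpha$, from (\ref{cR1}), and from $\int c_\alpha\ll\log(2/\alpha)$. They give (\ref{smallhole}) by Lemma \ref{resolvent} and (\ref{dual}).
\end{proof}

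\subsection{The increments of the entropy}

\begin{proposition}\label{formula}
For $0<\alpha\le1$ we have $A(\alpha)=\pair{c_\alpha}{\psi_\alpha}=\pair{S_\alpha}\rho$. For $0<\alpha<\alpha'\le1$ and $F\in BV$,
\begin{equation}\label{compare}
\pair{S_\alpha-S_{\alpha'}}F=\int_\alpha^{\alpha'}(S_\alpha-1)\,R_{\alpha'}F\,dx .
\end{equation}
In particular,
\begin{equation}\label{increment}
A(\alpha)-A(\alpha')=\int_\alpha^{\alpha'}(S_\alpha-1)\,\psi_{\alpha'}\,dx .
\end{equation}
\end{proposition}

The first assertion rests on the conversion of $\alpha$-expansions into regular ones, which is used in \cite{NN} and \cite{KSS}. When $\alpha$ and $\alpha'$ lie in one gap of $\EE$, those papers contain formulas of the type (\ref{increment}).

\begin{proof}
Let $[x]$ denote the representative of $x$ modulo $1$ in $[\alpha-1,\alpha)$, and let $x\in(0,1)$ be irrational. If $x<\alpha$, then $T_\alpha[x]=[Gx]$. If $x\ge\alpha$, put $z=Gx$. Then
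\[
T_\alpha\!\left(\frac1{n+z}-1\right)=\frac1{n-1+z}-1\quad(2\le n\le a(x)),\qquad T_\alpha\!\left(\frac1{1+z}-1\right)=[Gz].
\]
Define the jump transformation $J$ by $J=G$ on $(0,\alpha)$ and $J=G^2$ on $[\alpha,1)$. We have shown that $T_\alpha^{c_\alpha(x)}[x]=[Jx]$. Near almost every $x$ this is an identity of M\"obius maps, so the derivatives agree too.

Write $\psi=\psi_\alpha$, so that $P_\alpha\psi=\rho-\psi$. The transfer operator of $J$ sends $\psi$ to
\[
P(\chi_{(0,\alpha)}\psi)+PP_\alpha\psi=P(\chi_{(0,\alpha)}\psi)+\rho-P\psi=\rho-P_\alpha\psi=\psi .
\]
Thus $J$ preserves the positive finite measure $\psi\,dx$. By (\ref{rohlin}) and the ergodic theorem for $T_\alpha$, the ratio of the Birkhoff sums of $\log\abs{J'}$ and of $c_\alpha$ along almost every $J$-orbit tends to $h(\alpha)$. We apply the ergodic theorem to $J$ and integrate the two limit functions:
\[
h(\alpha)\pair{c_\alpha}\psi=\pair{\log\abs{J'}}\psi=\pair{\log\abs{G'}}{\psi+P_\alpha\psi}=\pair{\log\abs{G'}}\rho=\frac{\pi^2}6 .
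\]
Together with (\ref{dual}), this is the first assertion.

Now let $u=R_{\alpha'}F$. Then $\pair{S_{\alpha'}}F=\pair{c_{\alpha'}}u$, while
\[
\pair{S_\alpha}F=\pair{S_\alpha}{u+P_{\alpha'}u}=\pair{S_\alpha+\chi_{[\alpha',1)}S_\alpha\circ G}u .
\]
By (\ref{funct}), the function paired with $u$ equals $c_{\alpha'}$ outside $[\alpha,\alpha')$. On $[\alpha,\alpha')$ it equals $S_\alpha$, whereas $c_{\alpha'}=1$. This proves (\ref{compare}).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Define $\kappa(\gamma)=\psi_\gamma(\gamma-)$, the left limit of $\psi_\gamma$ at $\gamma$. The properties stated for $\kappa$ follow from (\ref{positive}) and (\ref{smallhole}). Fix a word $w$ of length $n$ and write $q=q_w$. We need the following

\begin{lemma}\label{constant}
If $\alpha<\alpha'$ and $\gamma$ belong to $\Lambda_w$, then $\norm{\psi_{\alpha'}-\kappa(\gamma)}_{(\alpha,\alpha')}\ll q^{-2}$.
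\end{lemma}

Let us first deduce the Theorem. Take $\alpha<\alpha'$ in $\Lambda_w$. Every $x\in(\alpha,\alpha')$ is in $\Lambda_w$, so $G^jx\ge x>\alpha$ for $0\le j<n$. Iterating (\ref{funct}) gives $S_\alpha(x)-1=(-1)^n(S_\alpha(G^nx)+k_w)$. Hence, for any $F$ of bounded variation,
\begin{equation}\label{rescale}
\int_\alpha^{\alpha'}(S_\alpha-1)F\,dx=\frac1{q^2}\int_{G^n\alpha}^{G^n\alpha'}\frac{S_\alpha(y)+k_w}{(1+r_wy)^2}\,F(V_wy)\,dy .
\end{equation}
Both $\abs{k_w}$ and $\log(2/\alpha)$ are $O(\Sigma_w)$. So by (\ref{dual}),
\begin{equation}\label{bound}
\abs{\int_\alpha^{\alpha'}(S_\alpha-1)F\,dx}\ll\frac{\Sigma_w}{q^2}\norm F_{(\alpha,\alpha')} .
\end{equation}
We may suppose that $\alpha_1<\alpha_2$. By (\ref{bound}) and Lemma \ref{constant}, replacing $\psi_{\alpha_2}$ by $\kappa(\gamma)$ in (\ref{increment}) costs $O(\Sigma_wq^{-4})$. Then (\ref{rescale}) with $F=1$ gives the Theorem with $S_{\alpha_1}$ in place of $S_\gamma$. Finally, (\ref{compare}), (\ref{bound}) and Lemma \ref{resolvent} show that $\abs{\pair{S_{\alpha_1}-S_\gamma}F}\ll\Sigma_wq^{-2}\norm F$. We apply this to the restriction of $(1+r_wy)^{-2}$ to the interval between $y_1$ and $y_2$.\qed

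\begin{proof}[\textbf{Proof of Lemma \ref{constant}}]
Let $\sigma\in\Lambda_w$. From $\psi_\sigma=\rho-P(\chi_{[\sigma,1)}\psi_\sigma)$, (\ref{derivative}) and $0\le\psi_\sigma\le1$ we obtain
\[
\abs{D\psi_\sigma}\le C\,dy+\KK\delta_\sigma+\KK\abs{D\psi_\sigma},
\]
and by iteration
\[
\abs{D\psi_\sigma}\ll dy+\sum_{j\ge1}\beta_{j-1}(\sigma)^2\,\delta_{G^j\sigma}.
\]
The atoms with $j<n$ lie to the right of $\sigma$, and the others have total mass $O(q^{-2})$. Since $\abs{\Lambda_w}\le q^{-2}$,
\begin{equation}\label{var}
\Var\big(\psi_\sigma|_{\Lambda_w\cap(0,\sigma)}\big)\ll q^{-2}.
\end{equation}
It remains to show that $\kappa(\sigma)-\kappa(\sigma')=O(q^{-2})$ for $\sigma<\sigma'$ in $\Lambda_w$. With $F=\chi_{[\sigma,\sigma')}\psi_{\sigma'}$ we have $(I+P_\sigma)(\psi_\sigma-\psi_{\sigma'})=-P_\sigma F$, and so
\[
\psi_\sigma-\psi_{\sigma'}=\sum_{j=1}^{n-1}(-P_\sigma)^jF+R_\sigma(-P_\sigma)^nF .
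\]
The $j$-th term of the sum is supported in $G^j[\sigma,\sigma']\subset[\sigma,1]$. Moreover $P_\sigma^nF=\abs{V_w'}\,F\circ V_w$ has norm $O(q^{-2})$. Thus $\psi_\sigma-\psi_{\sigma'}=O(q^{-2})$ on $(0,\sigma)$. We conclude by applying (\ref{var}) to $\sigma'$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{quadratic}}]
Write the expansion of $\gamma$ as $w_0vvv\ldots$, with $w_0$ and $v$ of even length. Let $w_i=w_0v^i$, let $z\in(0,1)$ be the fixed point of $V_v$, and put $\lambda=1/V_v'(z)$. The orbit of $\gamma$ is finite and all inverse branches are $1$-Lipschitz. So there is a neighbourhood $Y$ of $z$ with $V_{w_i}(Y)\subset\Lambda_{w_i}$ for all $i$.

A M\"obius map conjugates $V_v$ to $y\mapsto y/\lambda$. Hence $\lambda^i(V_{w_i}-\gamma)$ converges in $C^1(Y)$ to an increasing M\"obius map $\phi$, and $q_{w_i}^2$ is comparable to $\lambda^i$. Also $k_{w_i}=k_{w_0}+i\alt(v)$. Theorem \ref{main} gives, uniformly for small $\abs u$,
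\[
\lambda^i\big(A(\gamma)-A(\gamma+\lambda^{-i}u)\big)-\kappa(\gamma)\alt(v)\,i\,u\longrightarrow\kappa(\gamma)\int_z^{\phi^{-1}(u)}(S_\gamma+k_{w_0})\,\phi'\,dy .
\]
The increments of $A$ are $O_\gamma(i\lambda^{-i})$, so Taylor's formula transfers this to $h$, with $c=6\pi^{-2}h(\gamma)^2\kappa(\gamma)\alt(v)$. If $Z_i(u)$ is the expression whose limit defines $Z$, then $Z_{i+1}(\lambda u)=\lambda(Z_i(u)-cu)$. This extends the convergence to all compact sets and gives the equation for $Z$.
\end{proof}

\section{The limit $\alpha\to0$ and the Brjuno function}\label{zero}

For irrational $x\in(0,1)$, consider the square Brjuno function and its truncations
\[
B(x)=\sum_{k\ge0}\beta_{k-1}(x)^2\log\frac1{G^kx},\qquad B_\alpha(x)=\sum_{k\ge0}\beta_{k-1}(x)^2\log\frac1{\max(G^kx,\alpha)} .
\]
The function $B$ is integrable and satisfies $B(x)=\log\frac1x+x^2B(Gx)$. It is finite exactly when $\sum q_k^{-2}\log q_{k+1}<\infty$. Its connection with the integrals of Eisenstein series, of which (\ref{sine}) is an example, was studied in \cite{Pe} and \cite{LMPS}. The first sentence of the next theorem belongs to that circle of ideas. What is new is the connection with the entropy.

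\begin{theorem}\label{brjuno}
On the irrationals of $(0,1)$ one has $\BB=B+\Upsilon$, with $\Upsilon$ bounded and continuous. Put $\BB_\alpha=B_\alpha+\Upsilon$ and let $0<\alpha\le\frac12$.
\begin{enumerate}
\item[(i)] If $W_\alpha(y)=\BB_\alpha(y)+\frac12y^2-\frac32y$, then for all irrational $y_1,y_2\in(0,1)$
\[
\int_{y_1}^{y_2}S_\alpha\,dy=W_\alpha(y_1)-W_\alpha(y_2)+O(\alpha).
\]
\item[(ii)] If $\alpha$ is irrational, then
\[
\frac{\pi^2}{3h(\alpha)}=\log\frac1\alpha-1+\frac72\alpha-\frac{15}4\alpha^2+\frac{\alpha^2}{1+\alpha}\,\BB_\alpha(G\alpha)+O(\alpha^3).
\]
\end{enumerate}
\end{theorem}

For $\alpha\in\EE$ the truncation in (ii) has no effect, and we obtain (\ref{headline}). In general $\BB_\alpha$ increases to $\BB$ as $\alpha$ decreases to $0$. By (i), the profiles of Theorem \ref{main} therefore have a universal limit. Here are the first two scales at which it appears.

\begin{corollary}\label{scaling}
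(a) For every irrational $x\in(0,1)$, as the integer $N$ tends to infinity,
\[
N^2\left(\frac{\pi^2}{3h\big(\frac1{N+x}\big)}-\log(N+x)+1-\frac7{2(N+x)}\right)\longrightarrow\BB(x)-\frac{15}4 .
\]
(b) Fix $k\ge1$. For $N>k$ let $\alpha_N(y)=[0;N,N-k+y]$ and $U_N(y)=\BB_{1/N}(y)+\frac12y^2-(k+\frac12)y$. Then for all irrational $y_1,y_2\in(0,1)$,
\[
2N^4\big(A(\alpha_N(y_1))-A(\alpha_N(y_2))\big)=U_N(y_1)-U_N(y_2)+O_k\!\left(\frac{\log N}N\right).
\]
\end{corollary}

For $k=1$ the window in (b) ends inside the plateau that contains $[0;N,N]$. So (b) identifies the limit shape of the oscillations that Luzzi and Marmi saw beside the plateaux.

\begin{proof}[\textbf{Proof of the Corollary}]
Part (a) is immediate from (ii). For (b) take $w=(N,N-k)$. Then $\Lambda_w=I_w$ and $k_w=k-1$. The quantities $r_w$, $2\kappa(\gamma)-1$, $q_w^2N^{-4}-1$ and $\BB_\gamma-\BB_{1/N}$ are $O_k(1/N)$ for $\gamma\in I_w$. The claim follows from Theorem \ref{main}, from (\ref{dual}), and from (i).
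\end{proof}

By Lemma \ref{hole}, a small hole is a small perturbation of the Gauss operator, as in Hensley's work on bounded partial quotients \cite{He}. By (\ref{telescope}), the main non-constant part of the perturbation is a sawtooth
\[
s_x(y)=\{y-x\}-\tfrac12 .
\]
So we have to compute the action of $R$ on it. Let $b_2(x)=x^2-x+\frac16$.

\begin{proposition}\label{sawtooth}
(a) If $f$ is Lipschitz and $f(0)=f(1)$, then $Rf$ is Lipschitz and $\abs{Rf(y)}\ll(\sup\abs f+\Lip f)\,y$.\\
(b) There is a bounded continuous function $\Upsilon$ on the irrationals of $(0,1)$ such that
\[
\pair{c_\alpha}{Rs_x}=-B_\alpha(x)-\Upsilon(x)-\tfrac12b_2(x)+O(\alpha).
\]
(c) $B+\Upsilon=\BB$ at every irrational point.
\end{proposition}

\subsection{Proof of Theorem \ref{brjuno}}

We assume Proposition \ref{sawtooth} for the moment. For $y_1<y_2$ we have $\chi_{[y_1,y_2]}=(y_2-y_1)+s_{y_2}-s_{y_1}$. So (i) follows from (\ref{smallhole}), (\ref{cR1}) and the Proposition.

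To prove (ii), write $1/\alpha=t=N+x$ with $x=G\alpha$. By Lemma \ref{hole}, $2\psi_\alpha=\rho+Q\rho+Q(2\psi_\alpha-\rho)$, and
\begin{equation}\label{twoterms}
2A(\alpha)=\pair{c_\alpha}\rho+\pair{c_\alpha}{Q\rho}+O(\alpha^3).
\end{equation}
The first term is elementary:
\begin{align*}
\pair{c_\alpha}\rho&=\int_0^\alpha\rho+\sum_{n=1}^N\int_\alpha^{1/n}\rho=\log(N+1)-(N-1)\log(1+\alpha)\\
&=\log t-1+\frac52\alpha-\left(\frac54+\frac12b_2(x)\right)\alpha^2+O(\alpha^3).
\end{align*}
For the second, let $\delta=\alpha^2/(1+\alpha)$. For $0\le z\le1$ we have $\frac1{t+z}=\alpha-\delta z+e(z)$, where $e(0)=e(1)=0$ and $e''=O(\alpha^3)$. By (\ref{telescope}),
\[
P(\chi_{(0,\alpha)}\rho)=\alpha-\frac\delta2-\delta s_x+f,\qquad f(y)=e(\{y-x\}).
\]
The function $f$ is periodic, with Lipschitz norm $O(\alpha^3)$. Since $c_\alpha(y)\le1/y$, part (a) gives $\pair{c_\alpha}{Rf}=O(\alpha^3)$. By (\ref{cR1}) and part (b),
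\[
\pair{c_\alpha}{Q\rho}=\alpha-\frac52\alpha^2+\delta\,\BB_\alpha(x)+\frac12b_2(x)\alpha^2+O(\alpha^3).
\]
The terms in $b_2$ cancel in (\ref{twoterms}), and (ii) follows.\qed

\subsection{The resolvent of a sawtooth}

\begin{proof}[\textbf{Proof of Proposition \ref{sawtooth}, (a) and (b)}]
Let $f\in BV$ and $u=Rf$. By (\ref{derivative}) we have $Du=Df+\KK Du-b\,dy$, so that
\begin{equation}\label{Du}
Du=\sum_{k\ge0}\KK^k(Df-b\,dy),\qquad\sup\abs b\ll\norm f .
\end{equation}
Suppose that $u$ is continuous at $\frac12,\frac13,\ldots$ Then the series defining $Pu$ gives $Pu(0+)-Pu(1-)=u(1-)$. As $f=u+Pu$, we deduce
\begin{equation}\label{origin}
u(0+)=f(0+)-f(1-).
\end{equation}
These two formulas prove (a).

Now let $f=s_x$ with $x$ irrational, so that $Df=dy-\delta_x$ and $f(0+)=f(1-)$. By (\ref{Du}), the function $u$ jumps only at the irrational points $G^kx$. So (\ref{origin}) applies, and
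\begin{equation}\label{jumps}
Rs_x=v_x-\sum_{k\ge0}\beta_{k-1}(x)^2\chi_{(G^kx,1)},\qquad v_x(0)=0,\quad\Lip v_x\ll1 .
\end{equation}
We have $\pair{c_\alpha}{v_x}=\pair a{v_x}+O(\alpha)$. Since $a(y)=\frac1y-Gy$, we also have
\[
\int_z^1c_\alpha=\log\frac1{\max(z,\alpha)}-\int_z^1G+O(\alpha)\qquad(0<z<1).
\]
This gives the formula in (b), with the bounded function
\[
\Upsilon(x)=-\pair a{v_x}-\sum_{k\ge0}\beta_{k-1}(x)^2\int_{G^kx}^1G-\frac12b_2(x).
\]
As $s_x$ has mean zero, the series $Rs_x=\sum(-P)^ks_x$ converges in $BV$, uniformly in $x$, by (\ref{kuzmin}). Therefore $x\mapsto Rs_x$ is continuous with values in $L^1$. By (\ref{jumps}), so is $x\mapsto v_x$ on the irrationals. Since $a\,v_x$ is uniformly bounded, $\Upsilon$ is continuous.
\end{proof}

\subsection{Dedekind reciprocity}

Alternating sums of partial quotients of rationals are essentially Dedekind sums \cite{Hi}. We identify $B+\Upsilon$ by means of a continuous version of this fact.

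\begin{lemma}\label{dedekind}
If $f$ is smooth and $1$-periodic, then
\[
\pair a{Rf}=\int_0^1\BB f'\,dy+\int_0^1\left(\frac32-y\right)f\,dy .
\]
\end{lemma}

\begin{proof}
For $z$ in the upper half plane let
\[
E(z)=\frac6{\pi^2}\sum_{n\ge1}\frac{\sigma_{-1}(n)}n e^{2\pi inz},\qquad\sigma_{-1}(n)=\sum_{d\mid n}\frac1d .
\]
Expanding the terms of (\ref{sine}) in Fourier series shows that $\BB$ is the real part of the $L^2$ boundary value of $E$. In terms of Dedekind's function, $E'(z)=-z-\frac{12i}\pi\log\eta(z)$. The law $\log\eta(-1/z)=\log\eta(z)+\frac12\log(z/i)$ becomes
\[
E'(z)-E'(-1/z)=-z-\frac1z+\frac{6i}\pi\log\frac zi .
\]
The function $E'$ grows at most polynomially near the real axis. We may thus take boundary values on $(0,\infty)$ in the sense of distributions, an operation which commutes with real M\"obius changes of variable. As $\BB$ is even, the real parts give $\BB'(x)+\BB'(1/x)=3-x-\frac1x$. In other words, if $U^*(x)=x^{-2}U(1/x)$, then
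\begin{equation}\label{reciprocity}
\int_0^\infty\BB\,(U+U^*)'\,dx=\int_0^\infty\left(x+\frac1x-3\right)U\,dx
\end{equation}
for every smooth $U$ with compact support in $(0,\infty)$. By mollification the same holds for Lipschitz $U$ with compact support.

Let $u=Rf$, which is Lipschitz and vanishes at $0$. Extend it to a continuous function $U$ on $(0,\infty)$ by requiring $U=U^*$. If we cut $u$ off linearly between $2\varepsilon$ and $\varepsilon$ before extending it, we get compactly supported functions whose derivatives are $O_f(\min(1,x^{-4}))$, uniformly in $\varepsilon$. So (\ref{reciprocity}) holds for $U$, by dominated convergence. Now $\sum_{n\ge0}U(n+y)=u(y)+Pu(y)=f(y)$ and $\BB$ is periodic. Hence
\[
\int_0^1\BB f'\,dy=\int_0^1\left(x+\frac1x-3\right)u\,dx .
\]
To finish, note that $\int u=\frac12\int f$ and that
\[
\int_0^1\left(x+\frac1x\right)u\,dx=\pair au+\int_0^1(x+Gx)u\,dx=\pair au+\int_0^1yf\,dy.\qedhere
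\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{sawtooth}, (c)}]
Let $\varphi$ be smooth and periodic, and put $f=\int_0^1\varphi(x)s_x\,dx$. Then $f$ is smooth and periodic, and
\[
\int f=0,\qquad f'=\int\varphi-\varphi,\qquad\int yf\,dy=\frac12\pair\varphi{b_2}.
\]
Since $\int_0^1\BB=0$, Lemma \ref{dedekind} gives $\pair a{Rf}=-\pair\varphi{\BB+\frac12b_2}$.

On the other hand, the uniformly convergent series for $Rs_x$ shows that $\pair{c_\alpha}{Rf}=\int\varphi(x)\pair{c_\alpha}{Rs_x}\,dx$. Letting $\alpha\to0$ and using (a) and (b), we get $\pair a{Rf}=-\pair\varphi{B+\Upsilon+\frac12b_2}$. So $\BB=B+\Upsilon$ almost everywhere.

Now fix an irrational $x$, and let $I_n$ be its cylinder of rank $n$. It suffices to show that the averages of $\Upsilon$, $B$ and $\BB$ over $I_n$ tend to their values at $x$. For $\Upsilon$ this follows from continuity. For the two series, the averages converge term by term. If the value at $x$ is infinite we use Fatou's lemma. If it is finite we use dominated convergence, as follows.

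In the series for $B$, a term of index $k<n$ is bounded on $I_n$ by $q_k^{-2}\log(a_{k+1}+1)$, where $a_k$ and $q_k$ refer to $x$. These bounds are summable. The remaining terms add up to $\beta_{n-1}^2\,B\circ G^n$, whose average is $O(q_n^{-2})$. For $\BB$, the average of $\log(1/\abs{\sin\pi ky})$ over any interval containing $x$ exceeds its value at $x$ by at most an absolute constant.
\end{proof}

\section{Non-monotonicity of the entropy}\label{mono}

In this section we find how often, and by how much, the entropy decreases near $0$. Let $\Si(\xi)=\int_0^\xi\frac{\sin u}u\,du$.

\begin{theorem}\label{law}
Let $\alpha$ be uniformly distributed in $(0,\varepsilon)$. As $\varepsilon\to0$, the random variable $\frac3{\pi^2}\,\alpha(\log\alpha)^2\,h'(\alpha)$ converges in distribution to $1+X$, where
\[
\mathbb E\,e^{i\xi X}=\frac1{\cos\xi+\xi\Si(\xi)} .
\]
The proportions of $(0,\varepsilon)$ on which $h$ is locally strictly decreasing, locally constant and locally strictly increasing tend to $p$, $0$ and $1-p$, where
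\[
p=\frac12-\frac1\pi\int_0^\infty\frac{\sin\xi}{\xi\,(\cos\xi+\xi\Si(\xi))}\,d\xi\in\left(0,\tfrac12\right).
\]
\end{theorem}

Numerical quadrature gives $p\approx0.12$. Although decreases are this frequent, they are very small.

\begin{theorem}\label{drop}
There is $C>1$ such that for all small $\varepsilon$,
\[
\frac1C\,\frac{\varepsilon^4}{\log(1/\varepsilon)}\le\sup_{0<\alpha<\alpha'\le\varepsilon}\big(h(\alpha)-h(\alpha')\big)\le C\,\frac{\varepsilon^4}{\log(1/\varepsilon)} .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{law}}

For $y=[0;b_1,b_2,\ldots]$ let $\nu$ be the first index with $b_\nu>N$, and let $X_N(y)=\frac1N\sum_{j<\nu}(-1)^jb_j$. The next lemma is a stopped relative of Vardi's Cauchy law for Dedekind sums \cite{Va}. It is proved in Appendix \ref{appLaw}.

\begin{lemma}\label{stopped}
If $y$ is uniform in $(0,1)$, then $X_N$ converges in distribution to $X$. The probability that $b_j=N$ for some $j<\nu$ tends to $0$.
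\end{lemma}

For almost every $\alpha$ there is a first $k$ with $G^k\alpha<\alpha$. Such an $\alpha$ is not periodic, so $G^j\alpha>\alpha$ for $1\le j<k$. Hence $S_{\alpha_1}(x)=S_\alpha(\alpha)$ whenever $\alpha_1<x$ are both close to $\alpha$. By (\ref{increment}) and (\ref{positive}), $h$ is Lipschitz near $\alpha$, and its type of monotonicity there is the sign of $S_\alpha(\alpha)-1$. This integer is the matching index of \cite{NN} and \cite{CT2}.

By (\ref{smallhole}), almost everywhere $A'(\alpha)=-(\frac12+O(\alpha))(S_\alpha(\alpha)-1)$. Since $2A(\alpha)\sim\log\frac1\alpha$, we obtain
\[
\frac3{\pi^2}\,\alpha(\log\alpha)^2\,h'(\alpha)=(1+o(1))\,\alpha\,(S_\alpha(\alpha)-1).
\]
If $\alpha$ is uniform in $(\frac1{N+1},\frac1N)$, then $y=G\alpha$ has density $1+O(1/N)$. Unless $b_j=N$ for some $j<\nu$, the orbit of $\alpha$ first enters $(0,\alpha)$ at time $\nu$, and then $S_\alpha(\alpha)=N+NX_N(y)\pm1$. Lemma \ref{stopped} gives the limit law on these intervals as $N\to\infty$. The interval $(0,\varepsilon)$ is a union of them, up to a set of relative measure $O(\varepsilon)$.

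The variable $X$ is symmetric, and it has no atoms because its characteristic function vanishes at infinity. So the three proportions tend to $\mathbb P(X<-1)$, $0$ and $\mathbb P(X>-1)$, and the inversion formula gives the value of $p$. By symmetry $p\le\frac12$. Moreover $\mathbb EX^2=1$, so $\abs X$ takes values on both sides of $1$ with positive probability. Hence $0<p<\frac12$.\qed

\subsection{Proof of Theorem \ref{drop}}

For the lower bound, apply Corollary \ref{scaling}(b) with $N=\lceil1/\varepsilon\rceil$, $k=1$, $y_1=g$ and $y_2=[0;1,N,1,1,\ldots]$. Then $\alpha_N(y_1)<\alpha_N(y_2)<\varepsilon$, while $U_N(y_1)=O(1)$ and $U_N(y_2)=\log N+O(1)$. Therefore
\[
h(\alpha_N(y_1))-h(\alpha_N(y_2))\sim\frac{\pi^2}{3N^4\log N}.
\]

For the upper bound let $t=1/\alpha$, which we may suppose large. Since $A(\alpha)\gg\log t$, it is enough to show that
\begin{equation}\label{goal}
A(\alpha)-A(\alpha')\ge-Ct^{-4}\log t .
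\end{equation}
By Theorem \ref{brjuno} and continuity, $2A(\alpha)=\log t-1+\frac72\alpha+O(\alpha^2\log t)$ for all small $\alpha$. This makes the left side of (\ref{goal}) positive when $1/\alpha'\le t-1$. So we assume $1/\alpha'>t-1$, and we claim that for every interval $\Delta\subset(\alpha,\alpha')$,
\begin{equation}\label{claim}
\int_\Delta(S_\alpha-1)\,dx\ge-Ct^{-4}\log t .
\end{equation}
The claim implies (\ref{goal}). Indeed, in (\ref{increment}) we may write $\psi_{\alpha'}=\int_0^\infty\chi_{\{\psi_{\alpha'}>s\}}\,ds$. By the coarea formula, the level set at height $s$ consists of $n(s)$ intervals, with $\int n(s)\,ds\le\norm{\psi_{\alpha'}}\ll1$.

To prove (\ref{claim}) we may assume that $\Delta$ has irrational endpoints and lies in one cylinder of rank one, with digit $a_1>t-2$. Let $N=\lfloor t\rfloor$. Call a word $v=(a_1,\ldots,a_n)$ \emph{short} if $q_v\le t^2/10$, and let $K_v$ be the denominator of $[0;a_2,\ldots,a_n]$, with $K_v=1$ if $n=1$. Since $q_v\ge a_1K_v$, a short word satisfies
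\[
a_2+\cdots+a_n\le K_v\le t/8,\qquad\alt(v)\ge t-2-K_v .
\]
In particular the points of $\Delta\cap I_v$ do not enter $(0,\alpha)$ before time $n$.

Let $\mathcal V$ be the set of short initial segments of the two endpoints of $\Delta$. It has $O(\log t)$ elements, and $\sum_{v\in\mathcal V}K_v^{-1}\ll1$. Up to a countable set, $\Delta$ is the disjoint union of the sets $\Delta\cap I_{vb}$, where $v\in\mathcal V$, $b\ge1$ and $vb\notin\mathcal V$. Wherever $G^nx<\alpha$ we have $S_\alpha-1\ge\alt(v)-2>0$, so we discard these points. What is left of $\Delta\cap I_{vb}$ is empty for $b>N$. For $b\le N$ it is an interval, on which
\[
S_\alpha-1=\alt(vb)-1\pm S_\alpha\circ G^{n+1},\qquad\alt(vb)-1\ge t-b-K_v-3 .
\]
Note also that $q_{vb}\gg t^2K_v$ if $b>t/2$. There are two cases.

\begin{itemize}
\item \emph{Either $b=N$, or $I_{vb}$ contains an endpoint of $\Delta$.} By (\ref{dual}), the integral over this piece is at least
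\[
-Cq_{vb}^{-2}\big(\log t+\max(0,\,b+K_v+3-t)\big).
\]
The maximum is $O(K_v)$, and it vanishes for $b\le t/2$. So the pieces with $b=N$ contribute at least $-Ct^{-4}\sum_vK_v^{-2}(\log t+K_v)$. There are at most two other pieces, and for them $vb$ is not short, so $q_{vb}>t^2/10$. The total is at least $-Ct^{-4}\log t$.

\item \emph{$b<N$ and $I_{vb}\subset\Delta$.} The mean of $S_\alpha\circ G^{n+1}$ on $I_{vb}$ is $\pair{S_\alpha}F$, where $F=(1+r)(1+ry)^{-2}$ and $r=r_{vb}\le1/b$. We have $\pair{S_\alpha}1=O(1)$ by (\ref{smallhole}) and (\ref{cR1}), and $\norm{F-1}\ll1/b$. By (\ref{dual}), the mean of $S_\alpha-1$ on $I_{vb}$ is at least
\[
t-b-K_v-C\left(1+\frac{\log t}b\right).
\]
This is negative for only $O(K_v)$ values of $b$, all larger than $t/2$. For each of them the mean is at least $-CK_v$, and $\abs{I_{vb}}\ll t^{-4}K_v^{-2}$. So each $v\in\mathcal V$ contributes at least $-Ct^{-4}$.
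\end{itemize}
Adding these contributions proves (\ref{claim}).\qed

\section{Appendix}

We use two classical properties of the Gauss map, for which we refer to \cite{IK}. There is $\theta<1$ such that for $f\in BV$
\begin{equation}\label{kuzmin}
\Big\lVert P^kf-\frac\rho{\log2}\int f\Big\rVert\ll\theta^k\norm f .
\end{equation}
Moreover, the partial quotients $b_j$ are $\psi$-mixing under the Gauss measure. That is, if $Y$ depends on $b_1,\ldots,b_j$ and $Y'$ on $b_{j+r},b_{j+r+1},\ldots$, with $r\ge1$, then
\begin{equation}\label{mixing}
\abs{\mathbb E(YY')-\mathbb EY\,\mathbb EY'}\ll\theta^r\,\mathbb E\abs Y\,\mathbb E\abs{Y'} .
\end{equation}

\subsection{Uniform bound for the resolvent}\label{appLY}

\begin{proof}[\textbf{Proof of Lemma \ref{resolvent}}]
We have $P_\alpha^kf=\sum_v\chi_{Y_v}\abs{V_v'}\,f\circ V_v$, where $v$ runs over the words of length $k$ and each $Y_v$ is an interval, possibly empty. The weight $\abs{V_v'}$ is monotone and at most $\min(2^{1-k},2\abs{I_v})$. Hence
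\[
\Var P_\alpha^kf\le2^{1-k}\Var f+6\sup\abs f,\qquad\sup\abs{P_\alpha^kf}\le2^{1-k}\Var f+2\norm f_{L^1}.
\]
The second inequality uses the full cylinders $I_v$, so the lengths of the $Y_v$ play no role. It follows that $\norm{P_\alpha^k}\ll1$ and, combining the two inequalities, that
\begin{equation}\label{LY}
\norm{P_\alpha^{2k}f}\le C2^{-k}\norm f+C\norm f_{L^1}
\end{equation}
for all $\alpha$ and $k$.

If $\alpha>0$, then $\norm{P_\alpha^jf}_{L^1}\le\abs{\{\tau_\alpha\ge j\}}\sup\abs f$, and $\abs{\{\tau_\alpha\ge j\}}\to0$. Applying (\ref{LY}) to $P_\alpha^jf$, we see that some power of $P_\alpha$ has norm less than $1$. If $\alpha=0$, the existence of $R$ follows from (\ref{kuzmin}).

Suppose that the norms of the $R_\alpha$ are unbounded. Then there are $\alpha_i$ and $f_i$ with $\norm{f_i}=1$ and $\norm{f_i+P_{\alpha_i}f_i}\to0$. For each $k$ we have $\norm{f_i-P_{\alpha_i}^{2k}f_i}\to0$, so by (\ref{LY}) the $L^1$ norms of the $f_i$ stay away from $0$. By Helly's theorem we may assume that $\alpha_i\to\alpha$ and that $f_i$ converges in $L^1$ to a non-zero $f\in BV$. Then $f+P_\alpha f=0$, which is impossible.
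\end{proof}

\subsection{Stopped alternating sums}\label{appLaw}

\begin{proof}[\textbf{Proof of Lemma \ref{stopped}}]
Let $y$ first have the Gauss distribution. Fix $\xi\in\mathbb R$, on which the constants may depend, and put
\[
z_j=\chi_{\{b_j\le N\}}\exp\big(i\xi(-1)^jb_j/N\big),\qquad\Pi_k=z_1\cdots z_k .
\]
Since $\mathbb P(b_j=b)=(1+O(1/b))/(b^2\log2)$, we have $\mathbb E\abs{z_j-1}\ll N^{-1}\log N$ and
\[
1-\operatorname{Re}\mathbb Ez_j=\frac{F+o(1)}{N\log2},\qquad F=1+\int_0^1\frac{1-\cos\xi u}{u^2}\,du=\cos\xi+\xi\Si(\xi).
\]
Let $Y$ be a function of $b_{k+1}$. In $\mathbb E(\Pi_kY)$, remove the last $r$ factors of $\Pi_k$ (all of them if $k<r$), where $r\ll\log N$ is chosen so that $\theta^r\le1/N$. By (\ref{mixing}), each removal costs $O(N^{-1}\log N\cdot\mathbb E\abs Y)$. Then use (\ref{mixing}) to separate $Y$ from the remaining product, and restore the factors. This gives
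\begin{equation}\label{decouple}
\mathbb E(\Pi_kY)=\mathbb E\Pi_k\,\mathbb EY+O\big(N^{-1}\log^2N\cdot\mathbb E\abs Y\big).
\end{equation}
With $Y=z_{k+1}-1$ we find $\mathbb E\Pi_{k+1}=\mathbb E\Pi_k\,\mathbb Ez_{k+1}+O(N^{-2}\log^3N)$. Consecutive values of $\mathbb Ez_j$ are complex conjugates. So for fixed $M$, uniformly in $k\le MN$,
\[
\mathbb E\Pi_k=\exp\left(-\frac{kF}{N\log2}\right)+o(1).
\]
Now take $Y=\chi_{\{b_{k+1}>N\}}$ in (\ref{decouple}) and sum over $k$:
\[
\mathbb E\big(e^{i\xi X_N}\chi_{\{\nu\le MN\}}\big)\longrightarrow\frac{1-e^{-MF/\log2}}F .
\]
The case $\xi=0$ shows that $\mathbb P(\nu>MN)\to e^{-M/\log2}$. Letting $M\to\infty$, we get $\mathbb E\,e^{i\xi X_N}\to1/F$. The second assertion follows as well, because the digit $N$ occurs among the first $MN$ with probability $O(M/N)$.

Finally let $y$ be uniform. The second assertion persists, as the two measures have bounded densities with respect to each other. For fixed even $r$, the difference $X_N(y)-X_N(G^ry)$ tends to $0$ in probability. By (\ref{kuzmin}), the law of $G^ry$ is within $O(\theta^r)$ of the Gauss measure in total variation. Letting $r\to\infty$ completes the proof.
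\end{proof}

\end{document}
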